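\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}[theorem]{Insertion Algorithm}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:schroder}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{histremark}[theorem]{Historical Remark}
\numberwithin{equation}{section}

\newcommand{\area}{\operatorname{area}}
\newcommand{\dinv}{\operatorname{dinv}}
\newcommand{\touch}{\operatorname{touch}}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ht}{\tilde H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\tbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_t}

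\title{Schedules and the Rectangular Delta Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iraci, Pagaria, Paolini and Vanden Wyngaerd (2022) conjectured that, at $q=1$, the symmetric functions $\Theta_{e_k}e_{m,n}$ and $\Theta_{e_k}p_{m,n}$ enumerate rectangular lattice paths with $k$ decorated rises. These are rectangular analogues of the Delta Conjecture and the Delta Square Conjecture. We prove both for all $m$, $n$ and $k$, together with a compositional refinement. The proof rests on a schedule formula resembling that of Haglund and Sergel (2019): we fix the undecorated part of a path and insert the decorated steps afterwards. The same authors asked for a statistic that accounts for $q$. We give one in the Schr\"oder case of $\Theta_{e_k}e_{m,n}$, for every rectangle.
\end{abstract}

\section{Introduction}

Let $\Lambda$ be the ring of symmetric functions over $\mathbb Q(q,t)$, let $M=(1-q)(1-t)$, and let $\Ht_\mu$ be the modified Macdonald basis. Give a cell of $\mu$ with co-arm $i$ and co-leg $j$ the weight $q^it^j$. Let $\mathbf\Pi$ multiply $\Ht_\mu$ by the product of $1-w$ over the weights $w\neq1$ of its cells. The \emph{Theta operators} \cite{DIV} act on homogeneous $F$ of positive degree by
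\begin{equation}
\Theta_{e_k}F=\mathbf\Pi\,\bigl(e_k[X/M]\,\mathbf\Pi^{-1}F\bigr),
\end{equation}
and on constants by $\Theta_{e_k}1=\delta_{k,0}$.

The Shuffle Theorem of Carlsson and Mellit \cite{CM} expresses $\nabla e_n$ as a sum over parking functions. It has been extended in two directions. The Delta Conjecture of Haglund, Remmel and Wilson \cite{HRW} decorates $k$ steps of the path, and its symmetric function is $\Theta_{e_k}\nabla e_n$. Its rise version was proved in \cite{DM,BHMPSb}, and its valley version very recently in \cite{Bai}. The Rational Shuffle Theorem, conjectured in \cite{BGLX} and proved by Mellit \cite{Mellit}, replaces the square by an $m\times n$ rectangle and $\nabla e_n$ by a function $e_{m,n}$.

Iraci, Pagaria, Paolini and Vanden Wyngaerd \cite[Section 4]{IPPV} proposed to do both at once. They introduced rise-decorated rectangular paths and conjectured that these are enumerated at $q=1$ by $\Theta_{e_k}e_{m,n}$, or by a multiple of $\Theta_{e_k}p_{m,n}$ if the path may cross the diagonal. They also posed the problem of finding a $q$-statistic.

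Several nearby results are known. The undecorated conjecture of \cite{IPPV} for $p_{m,n}$ was proved by Qiu and Zhang \cite{QZ}. Iraci, Pagaria and Paolini \cite{IPP} proved a rectangular theorem with decorated \emph{falls}, which concerns a different symmetric function. D'Adderio, Interdonato, Iraci and Pagaria \cite{DIIP} expanded Theta operators applied to Negu\c t elements, and proved a formula at $q=1$ for two Theta operators in the square. The rise-decorated conjectures for general rectangles have, to our knowledge, remained open.

We settle them using a product formula that resembles Haglund and Sergel's schedule formula \cite{HS}. There one builds the unmarked part of a parking function first and inserts the marked cars afterwards. The choices are independent, so each class of objects contributes a product. A rectangular path has no diagonals to schedule its cars by, but a similar factorization holds over columns. With the notation of Section \ref{sec:back}, we obtain the following.

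\begin{thmA}
For all $m,n\ge1$ and $k\ge0$,
\[
\Theta_{e_k}e_{m,n}\Big|_{q=1}=\sum_{P\in\cD_{m,n,k}}t^{\area(P)}e_P,
\qquad
\frac{m+k}{\gcd(m,n)}\,\Theta_{e_k}p_{m,n}\Big|_{q=1}=\sum_{P\in\cP_{m,n,k}}t^{\area(P)}e_P.
\]
\end{thmA}

Our second result holds for all $q$ and $t$. The statistic is given in Definition \ref{def:dinv}.

\begin{thmB}
For all $m,n\ge1$ and $0\le r\le n+k$,
\[
\langle\Theta_{e_k}e_{m,n},\,e_{n+k-r}h_r\rangle=\sum_{(P,J)}q^{\dinv(P,J)}t^{\area(P)},
\]
where the sum is over $P\in\cD_{m,n,k}$ with a set $J$ of $r$ marked peaks.
\end{thmB}

This solves the problem of the $q$-statistic for Schr\"oder paths. We do not solve it for arbitrary labelings.

Section \ref{sec:back} collects the definitions and the results we quote. In Section \ref{sec:sched} we prove the schedule formula, and in Section \ref{sec:theta} we match it with the Theta operators. Section \ref{sec:schroder} treats Schr\"oder paths and ends with some small cases.

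\section{The Rectangular Delta Conjectures}\label{sec:back}

Throughout, $(m,n)=(ga,gb)$ with $g=\gcd(m,n)$.

\subsection{Decorated paths}

A \emph{decorated path} is a word with $n$ letters $N$, $k$ letters $N^*$ and $m+k$ letters $E$ which ends in $E$, and in which every $N^*$ immediately follows an $N$ or an $N^*$. We read it as a lattice path. Both $N$ and $N^*$ are North steps, and the $N^*$ are the \emph{decorated rises}. Let $\cP_{m,n,k}$ be the set of these paths.

The first vertex has \emph{rank} $0$, and the steps $N$, $N^*$, $E$ change the rank by $m/n$, $1$, $-1$ respectively. So the last vertex has rank $0$. The rank is the horizontal distance to the broken diagonal of \cite{IPPV}. The rank of a North step is that of its lower end. If $\rho$ is the least rank of a North step of $P$, then
\begin{equation}
\area(P)=\sum_{\text{undecorated steps }N}\lfloor\operatorname{rank}(N)-\rho\rfloor ,
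\end{equation}
and $\touch(P)$ is the number of North steps of rank $\rho$. We call $P$ a \emph{Dyck path} if no vertex has negative rank, in which case $\rho=0$. Let $\cD_{m,n,k}$ be the set of decorated Dyck paths.

A \emph{column} is a maximal run of North steps. A labeling places cars (positive integers) on the North steps, strictly increasing up each column. Summing the monomials of all labelings of $P$ gives $e_P$, the product of $e_r$ over the lengths $r$ of its columns. Hence the right sides in Theorem \ref{thm:main} are the sums over labeled paths that appear in \cite{IPPV}.

\subsection{The Rational Shuffle Theorem}

We use the action of the elliptic Hall algebra on $\Lambda$ as normalized in \cite[Proposition 3.3.1]{BHMPSa}, and set
\begin{equation}
e_{m,n}=e_g[-MX^{a,b}]\cdot1,\qquad p_{m,n}=(\omega p_g)[-MX^{a,b}]\cdot1 .
\end{equation}
These are the functions of \cite{IPPV}, with the signs corrected as in \cite{QZ}.

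For a composition $\alpha$ of $g$, let $C_\alpha$ be the function of Haglund, Morse and Zabrocki \cite{HMZ}, and put $C_\alpha^{a,b}=C_\alpha[-MX^{a,b}]\cdot1$. By \cite{HMZ} and \cite{CL},
\begin{equation}\label{eq:ep}
e_g=\sum_\alpha C_\alpha,\qquad \omega p_g=\sum_\alpha\frac{[g]_q}{[\ell(\alpha)]_q}C_\alpha .
\end{equation}
For $S\in\cD_{m,n,0}$, write $\comp(S)=\alpha$ if $S$ has $b\alpha_1,b\alpha_2,\dots$ North steps between its successive vertices of rank $0$. Then $\touch(S)=\ell(\alpha)$.

\begin{theorem}[\cite{Mellit}]\label{thm:mellit}
The Schur coefficients of $C^{a,b}_\alpha$ are polynomials in $q$ and $t$, and
\[
C_\alpha^{a,b}\Big|_{q=1}=\sum_{\comp(S)=\alpha}t^{\area(S)}e_S .
\]
\end{theorem}

\subsection{Theta operators}

Let $B_\mu$ be the sum of the weights of the cells of $\mu$, and let $\Delta_f\Ht_\mu=f[B_\mu]\Ht_\mu$. Put
\[
\Theta(u)=\sum_k u^k\Theta_{e_k},\qquad \Delta(u)=\sum_k u^k\Delta_{e_k},\qquad T_xF=F[X+x].
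\]
The following identity of D'Adderio and Romero is the only property of Theta operators that we need beyond their definition.

\begin{theorem}[\cite{DR}]\label{thm:DR}
We have $h_j^\perp\Theta_{e_k}=\sum_i\Theta_{e_{k-i}}\Delta_{e_i}h_{j-i}^\perp$. Equivalently,
\begin{equation}\label{eq:DR}
T_x\,\Theta(u)=\Theta(u)\,\Delta(ux)\,T_x .
\end{equation}
\end{theorem}

We write $\ct$ for the constant term of a symmetric function. Note that $\ct\circ\,\Theta(u)=\ct\circ\,\Delta(u)=\ct$.

\section{Schedules}\label{sec:sched}

Think of each $N^*$ as an opening parenthesis and each $E$ as a closing one, and match them in the usual way. The \emph{depth} of a vertex, or of the step leaving it, is the number of parentheses open there.

\begin{definition}
A \emph{block} is a word in $N,N^*,E$ in which every $N^*$ immediately follows an $N$ or an $N^*$, and all the letters $N^*$ and $E$ are matched. A block $B$ with $j$ letters $N^*$ has weight $u^jt^de_B$, where $d$ is the total depth of its letters $N$. Let $G_r$ be the sum of the weights of the blocks with $r$ letters $N$.
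\end{definition}

A nonempty block begins with $N$, so $G_0=1$. Also $G_1=\sum_ju^je_{j+1}$.

\begin{algorithm}\label{alg}
Let $S=N^{r_1}E\,N^{r_2}E\cdots N^{r_m}E\in\cD_{m,n,0}$, where all $r_i\ge0$. For each $i$, choose a block $B_i$ with $r_i$ letters $N$. Output $P=B_1E\,B_2E\cdots B_mE$.
\end{algorithm}

For example, take $S=NNE\,NE$ with the blocks $NN^*NE$ and $NN^*E$. The output is $NN^*NEENN^*EE\in\cD_{2,3,2}$. Its undecorated North steps have ranks $0$, $5/3$ and $1/3$, so its area is $1$.

\begin{proposition}\label{prop:unique}
Insertion Algorithm \ref{alg} produces only decorated Dyck paths, and it produces each of them exactly once.
\end{proposition}

\begin{proof}
Deleting the matched letters of an output $P$ gives back $S$. It sends each vertex $w$ of $P$ to a vertex $\bar w$ of $S$, and
\begin{equation}\label{eq:depth}
\operatorname{rank}_P(w)=\operatorname{rank}_S(\bar w)+\operatorname{depth}(w).
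\end{equation}
Hence $P$ is a Dyck path.

Conversely, let $P\in\cD_{m,n,k}$. Every $N^*$ has positive rank, since it sits on another North step. If some $N^*$ were unmatched, or were matched with the last letter, then the last vertex would have positive rank. So exactly $m$ letters $E$ are unmatched, and the last letter is one of them. Cutting at these letters writes $P=B_1E\cdots B_mE$, where the $B_i$ are blocks, and this is the only such factorization.

Let $S$ be the result of deleting the matched letters. Its East steps end at vertices of depth $0$. By \eqref{eq:depth} these have nonnegative rank in $S$, so $S$ is a Dyck path.
\end{proof}

We call $S$ the \emph{schedule} of $P$ and write $S=\sigma(P)$. By \eqref{eq:depth}, $\area(P)$ is $\area(S)$ plus the total depth of the letters $N$. A North step of rank $0$ must be the first letter of one of the $B_i$, so $\touch(P)=\touch(S)$. Finally, each column of $P$ lies in a single block. This proves the schedule formula.

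\begin{theorem}\label{thm:sched}
For every $S=N^{r_1}E\cdots N^{r_m}E\in\cD_{m,n,0}$,
\[
\sum_{k\ge0}u^k\sum_{\substack{P\in\cD_{m,n,k}\\ \sigma(P)=S}}t^{\area(P)}e_P=t^{\area(S)}\prod_{i=1}^mG_{r_i}.
\]
\end{theorem}

The factors do not depend on the slope of the rectangle. They are determined by a second insertion, this time into a single column.

\begin{lemma}\label{lem:G}
The series $G(v)=\sum_rG_rv^r$ is the unique solution of
\begin{equation}\label{eq:G}
G(v)=1+\sum_{i,j\ge0}\tbin{i+j}{j}\,e_{i+j+1}\,v^{i+1}u^j\;G(v)\,G(tv)\cdots G(t^{j-1}v).
\end{equation}
\end{lemma}

\begin{proof}
The first column of a nonempty block is an $N$ followed by a shuffle of $i$ letters $N$ and $j$ letters $N^*$. The depth of an $N$ in this column is the number of letters $N^*$ below it. So the shuffles contribute $\tbin{i+j}{j}e_{i+j+1}v^{i+1}u^j$.

Cut the rest of the block at the $j$ letters $E$ that are matched with this column. It takes the form $EB_{j-1}EB_{j-2}\cdots EB_0$, where the $B_l$ are arbitrary blocks. The depths inside $B_l$ are raised by $l$, so $B_l$ contributes $G(t^lv)$. This gives \eqref{eq:G}. Every term of the sum is divisible by $v$, so the equation determines $G_r$ by induction on $r$.
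\end{proof}

\section{Theta Operators at $q=1$}\label{sec:theta}

We now show that $\Theta(u)$ performs Insertion Algorithm \ref{alg}. Let $R$ be the ring of rational functions in $\mathbb Q(q,t)$ with no pole at $q=1$, and let $\Lambda_R$ be the $R$-span of the Schur functions.

\subsection{Inserting one label at a time}

\begin{lemma}\label{lem:mult}
Each $\Theta_{e_k}$ preserves $\Lambda_R$. At $q=1$, the operator $\Theta(u)$ is a ring homomorphism.
\end{lemma}

\begin{proof}
At $q=1$, the function $\Ht_\mu$ is a nonzero multiple of $\prod_ih_{\mu'_i}[X/(1-t)]$; see \cite{GH}. Hence the $\Ht_\mu$ form an $R$-basis of $\Lambda_R$, and each $\Delta_{e_k}$ preserves $\Lambda_R$. At $q=1$ we also have $B_\mu=\sum_i[\mu'_i]_t$. So $\Delta(u)$ becomes the ring homomorphism
\begin{equation}\label{eq:Delta1}
h_r[X/(1-t)]\longmapsto(1+u)(1+ut)\cdots(1+ut^{r-1})\,h_r[X/(1-t)].
\end{equation}
Applying \eqref{eq:DR} once for each variable gives
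\[
(\Theta(u)F)(x_1,\dots,x_L)=\ct\;\Delta(ux_L)T_{x_L}\cdots\Delta(ux_1)T_{x_1}F
\]
for every $L$. Each factor on the right preserves $R$-coefficients and is multiplicative at $q=1$.
\end{proof}

\begin{proposition}\label{prop:er}
At $q=1$ we have $\Theta(u)e_r=G_r$ for all $r\ge0$.
\end{proposition}

\begin{proof}
Set $q=1$ throughout. Let $\tau$ be the substitution $v\mapsto tv$ and let $Y=v+u\tau$, acting on series in $v$. Write $\exp_t(y)=\sum_ry^r/\prod_{i=1}^r(1-t^i)$, so that $\exp_t(ty)=(1-y)\exp_t(y)$. Since $\tau v=tv\tau$, Sch\"utzenberger's binomial theorem gives
\begin{equation}\label{eq:binom}
Y^s=\sum_j\tbin{s}{j}v^{s-j}u^j\tau^j,\qquad \exp_t(yY)=\exp_t(yv)\exp_t(yu\tau).
\end{equation}
Put
\[
f(v)=\sum_r(-v)^rh_r[X/(1-t)]=\prod_c\exp_t(-x_cv),\qquad \varphi(v)=\Theta(u)f(v).
\]
With $E(v)=\sum_re_rv^r$ we have $f(tv)=E(v)f(v)$.

We first compute $\varphi$. We have $T_xf=\exp_t(-xv)f$, and \eqref{eq:Delta1} says that $\Delta(ux)f=\exp_t(-xu\tau)f/\exp_t(-xu)$. So \eqref{eq:DR} and \eqref{eq:binom} give
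\[
T_x\varphi=\frac{\exp_t(-xv)\exp_t(-xu\tau)}{\exp_t(-xu)}\,\varphi=\frac{\exp_t(-xY)}{\exp_t(-xu)}\,\varphi .
\]
Starting from $\ct\varphi=1$ and adding one variable at a time, we obtain
\[
\varphi=\frac{f(Y)\cdot1}{f(u)} .
\]

Next, the first identity in \eqref{eq:binom} shows that $(\tau-1)Y^s\cdot1=(t^s-1)\,v\,Y^{s-1}\cdot1$. Since $(f(ty)-f(y))/y=\sum_{r\ge1}e_ry^{r-1}f(y)$, it follows that
\begin{equation}\label{eq:phi}
\varphi(tv)-\varphi(v)=v\sum_{r\ge1}e_rY^{r-1}\varphi=\sum_{i,j\ge0}\tbin{i+j}{j}e_{i+j+1}v^{i+1}u^j\varphi(t^jv).
\end{equation}

Let $\Gamma(v)=\Theta(u)E(v)$. By Lemma \ref{lem:mult}, $\Gamma(v)=\varphi(tv)/\varphi(v)$, and therefore $\varphi(t^jv)/\varphi(v)=\Gamma(v)\cdots\Gamma(t^{j-1}v)$. Dividing \eqref{eq:phi} by $\varphi(v)$ shows that $\Gamma$ satisfies \eqref{eq:G}. Hence $\Gamma=G$ by Lemma \ref{lem:G}.
\end{proof}

\subsection{The two conjectures}

\begin{theorem}\label{thm:comp}
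For every composition $\alpha$ of $g$,
\[
\Theta_{e_k}C_\alpha^{a,b}\Big|_{q=1}=\sum_{\substack{P\in\cD_{m,n,k}\\ \comp(\sigma(P))=\alpha}}t^{\area(P)}e_P .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:mult} we may set $q=1$ before applying $\Theta(u)$, and so use Theorem \ref{thm:mellit}. The same lemma and Proposition \ref{prop:er} give $\Theta(u)e_S=\prod_iG_{r_i}$. Now apply Theorem \ref{thm:sched}.
\end{proof}

\begin{theorem}\label{thm:main}
For all $m,n\ge1$ and $k\ge0$,
\[
\Theta_{e_k}e_{m,n}\Big|_{q=1}=\sum_{P\in\cD_{m,n,k}}t^{\area(P)}e_P,
\qquad
\frac{m+k}{g}\,\Theta_{e_k}p_{m,n}\Big|_{q=1}=\sum_{P\in\cP_{m,n,k}}t^{\area(P)}e_P.
\]
\end{theorem}

\begin{proof}
The first identity follows from \eqref{eq:ep} by summing Theorem \ref{thm:comp} over $\alpha$. Since $\touch(P)=\touch(\sigma(P))$, the same two results give
\begin{equation}\label{eq:touch}
\frac{m+k}{g}\,\Theta_{e_k}p_{m,n}\Big|_{q=1}=\sum_{P\in\cD_{m,n,k}}\frac{m+k}{\touch(P)}\,t^{\area(P)}e_P .
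\end{equation}

Take a path in $\cP_{m,n,k}$ and choose one of its North steps of least rank. This step is cyclically preceded by an $E$. Rotate the word so that it comes first, and remember the East step that used to be last. The rotation shifts all ranks by a constant and cuts no column. So the result is a Dyck path with the same area, touch and columns.

This is a bijection from paths with a chosen North step of least rank to Dyck paths with a chosen East step. Its inverse rotates the chosen East step to the end. Give each such pair the weight $t^{\area}e_P/\touch$. The first set then sums to the right side of the second identity, and the second set sums to the right side of \eqref{eq:touch}.
\end{proof}

\begin{histremark}
For $m=n$ the first identity is due to Romero \cite{Romero}. For $m=1$ it amounts to the case of the main theorem of \cite{DIIP} in which only one North step is undecorated, so Proposition \ref{prop:er} gives a new proof of that case. Theta operators with one parameter equal to $1$ are also studied in \cite{IR,HT}, and we claim no novelty for Lemma \ref{lem:mult}. Rotations of this kind are standard for square paths; see \cite{IPPV,QZ}.
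\end{histremark}

\section{A Statistic for Schr\"oder Paths}\label{sec:schroder}

From now on $q$ is generic. We \emph{mark a peak} of $P$ by marking an East step that immediately follows a North step. The number of ways to mark $r$ peaks is $\langle e_P,e_{n+k-r}h_r\rangle$, so these are the Schr\"oder objects for Theorem \ref{thm:main}.

Cut $P\in\cD_{m,n,k}$ before each undecorated $N$. This gives $n$ \emph{arches} of the form $N(N^*)^dE^f$, numbered from left to right. The \emph{top} of an arch is its vertex of largest rank. Fix $0<\epsilon<1/n^2$, and perturb the ranks by letting $N$ add $m/n-\epsilon$. The area is still computed from the unperturbed ranks. A step \emph{straddles} a number if that number lies strictly between the perturbed ranks of its two ends.

\begin{definition}\label{def:dinv}
Let $J$ be a set of marked peaks of $P$. The \emph{ascent} of an arch is the set of perturbed ranks of its vertices from the upper end of its $N$ to its top. The \emph{descent} is the set of perturbed ranks from its top to its last vertex, with the top omitted if the arch is marked. Then $\dinv(P,J)$ is the sum, over all pairs of arches $i<j$, of the number of
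\begin{enumerate}
\item unmarked East steps of arch $i$ that straddle an element of the descent of arch $j$;
\item marked East steps of arch $i$ that straddle the top of arch $j$, if arch $j$ is unmarked;
\item decorated rises of arch $j$ that straddle an element of the ascent of arch $i$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:schroder}
For all $m,n\ge1$ and $0\le r\le n+k$,
\[
\langle\Theta_{e_k}e_{m,n},\,e_{n+k-r}h_r\rangle=\sum_{P\in\cD_{m,n,k}}\ \sum_{|J|=r}q^{\dinv(P,J)}t^{\area(P)} .
\]
\end{theorem}

We first move the problem to the transposed rectangle. There the East steps, the marks and the decorated rises are inserted in turn by three commuting operators.

\subsection{Transposing the rectangle}

Write $M_j=(1-q^j)(1-t^j)$ and
\[
U_j=p_j[-MX^{0,1}],\qquad V_j=p_j[-MX^{1,0}],\qquad D_c=p_1[-MX^{1,c}].
\]
We use the following facts about the elliptic Hall algebra.
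\begin{enumerate}
\item[(E1)] $U_j$ acts as multiplication by $p_j$, and $V_j$ multiplies $\Ht_\mu$ by $(-1)^jp_j[MB_\mu-1]$. Also $[U_j,D_c]=(-1)^{j-1}M_jD_{c+j}$ \cite[Section 3]{BHMPSa}.
\item[(E2)] On the subalgebra of the first quadrant there is an anti-automorphism $Z\mapsto Z^T$ which exchanges $f(X^{a,b})$ and $f(X^{b,a})$ \cite[Section 4]{BHMPSb}.
\item[(E3)] For $a,b>0$, the element $e_g[-MX^{a,b}]$ is a polynomial in iterated commutators of $U_1$ and $V_1$ \cite{BGLX}.
\item[(E4)] Let $\psi(z_1^{c_1}\cdots z_n^{c_n})=D_{c_1}\cdots D_{c_n}$, extended linearly. To each Laurent polynomial $\zeta$ is attached a series $\mathbf H(\zeta)$ of $GL_n$ characters, linearly over symmetric Laurent polynomials. Replacing $\chi_\lambda$ by $s_\lambda$ in its polynomial part gives $\omega(\psi(\zeta)\cdot1)$. There is a $\zeta$ such that $\psi(\zeta\,(z_1\cdots z_n)^\ell)=e_g[-MX^{b,a+\ell b}]$ for all $\ell\ge0$ \cite[Propositions 3.5.2 and 3.6.1]{BHMPSa}.
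\end{enumerate}
Fix this $\zeta$. For a symmetric Laurent polynomial $F(z)$, let $\mathcal L(F)=\langle\mathbf H(\zeta),F\rangle$, where the irreducible characters are orthonormal. By (E4), for every such $F$ and every $f\in\Lambda$,
\begin{equation}\label{eq:L}
\langle\psi(\zeta F)\cdot1,\,\omega f\rangle=\mathcal L\bigl(F(z^{-1})f(z)\bigr).
\end{equation}

The next lemma is the familiar symmetry of hook coefficients under transposition. We include a proof in the form we need.

\begin{lemma}\label{lem:transpose}
Let $Z$ be a polynomial in iterated commutators of the $U_j$ and $V_j$, homogeneous of bidegree $(m',n')$. Then
$\langle Z\cdot1,e_{n'-r}h_r\rangle=\langle Z^T\cdot1,e_{m'-r}h_r\rangle$ for all $r$.
\end{lemma}

\begin{proof}
Define a bilinear form on $\Lambda$ by
\[
(F,\Ht_\mu)=F[1+y(MB_\mu-1)]\prod_w(1-yw),
\]
where $w$ runs over the weights of the cells of $\mu$. Macdonald--Koornwinder reciprocity \cite{GHT} is the statement that this form is symmetric. By (E1), the operator $U_j$ has adjoint $1+(-y)^jV_j$. By symmetry, $V_j$ has adjoint $(-y)^{-j}(U_j-1)$.

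Constants disappear inside commutators, so $Z$ has adjoint $(-y)^{n'-m'}Z^T$. Since $(F,1)=F[1-y]$, we get
\[
(Z\cdot1)[1-y]=(-y)^{n'-m'}(Z^T\cdot1)[1-y].
\]
For $F$ of degree $d$ we have $F[1-y]=\sum_r(-y)^{d-r}\langle F,e_{d-r}h_r\rangle$. Compare coefficients.
\end{proof}

\begin{proposition}\label{prop:L}
We have $\langle\Theta_{e_k}e_{m,n},e_{n+k-r}h_r\rangle=\mathcal L\bigl(h_k(z^{-1})\,e_r(z)\,h_{m+k-r}(z)\bigr)$.
\end{proposition}

\begin{proof}
By \eqref{eq:DR}, $T_y^{-1}\Theta(u)=\Theta(u)T_y^{-1}\Delta(uy)^{-1}$. Apply $T_x$, use \eqref{eq:DR} again, and take constant terms. This gives $(\Theta(u)F)[x-y]=(\Delta(uy)^{-1}F)[x-y]$. Since $\Delta(uy)^{-1}=\sum_k(-uy)^k\Delta_{h_k}$, we obtain
\begin{equation}\label{eq:hook}
\langle\Theta_{e_k}e_{m,n},e_{n+k-r}h_r\rangle=\langle\Delta_{h_k}e_{m,n},e_{n-r}h_r\rangle .
\end{equation}

Define elements $Z_k$, of bidegree $(m+k,n)$, by
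\[
\sum_k\xi^kZ_k=\exp\Bigl(\sum_j\frac{(-\xi)^j}{jM_j}\ad V_j\Bigr)\,e_g[-MX^{a,b}].
\]
By (E1), $(-1)^jV_j/M_j$ acts as $\Delta_{p_j}$ plus a constant. So the exponential is conjugation by $\sum_k\xi^k\Delta_{h_k}$, and $Z_k\cdot1=\Delta_{h_k}e_{m,n}$.

Transposition turns $\ad V_j$ into $-\ad U_j$. By (E1), this acts on the image of $\psi$ by multiplying the argument by $(-1)^jM_jp_j(z)$. Hence $Z_k^T=\psi(\zeta h_k(z))$. By (E3), Lemma \ref{lem:transpose} applies to $Z_k$, so \eqref{eq:hook} equals $\langle\psi(\zeta h_k(z))\cdot1,e_{m+k-r}h_r\rangle$. Now use \eqref{eq:L}.
\end{proof}

\subsection{Inserting the steps}

Put $\theta_i=\{im/n\}-i\epsilon$ for $1\le i\le n$, where braces denote the fractional part. These numbers are distinct modulo $1$. A \emph{configuration} is a vector $p$ with $p_i\in\theta_i+\mathbb Z$. Let $\one_J$ be the indicator vector of $J\subseteq[n]$. On formal linear combinations of configurations, define
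\[
\bE_r\,p=\sum_{|J|=r}q^{c(p,J)}\,(p+\one_J),
\]
where $c(p,J)$ is the number of pairs $i<j$ with $i\in J$, $j\notin J$ and $p_i<p_j<p_i+1$. Note that $\bE_n$ is translation by $\one_{[n]}$, and that $\bE_r=0$ for $r>n$.

For $\mathbf a\in\mathbb N^{n-1}$, put $a_n=0$ and $\alpha_0=0$, and define configurations $\alpha(\mathbf a)$ and $\beta(\mathbf a)$ by
\[
\alpha_i=\theta_i+a_i,\qquad \beta_i=\alpha_{i-1}+m/n-\epsilon .
\]
We write $[p]\,w$ for the coefficient of $p$ in $w$.

\begin{theorem}[{\cite[Sections 4.5 and 5]{BHMPSa}}]\label{thm:BHMPS}
The operators $\bE_r$ commute. For every $\ell\ge0$ and every partition $\lambda$,
\[
\langle e_{n,m+\ell n},h_\lambda\rangle=\sum_{\mathbf a\in\mathbb N^{n-1}}t^{|\mathbf a|}\,[\beta(\mathbf a)+\ell\one_{[n]}]\ \bE_{\lambda_1}\bE_{\lambda_2}\cdots\alpha(\mathbf a).
\]
\end{theorem}

This is the Rational Shuffle Theorem written with row-strict tableaux; see also \cite[Section 3]{QZ}. Coordinate $i$ is the $i$-th row of the tableau, and $J$ is the set of rows containing a given letter. The pairs counted by $c(p,J)$ are the increasing triples with that letter in the middle, taken with respect to the relative order of the $\theta_i$. Commutativity is the symmetry of the tableau generating function \cite[Proposition 4.5.2]{BHMPSa}.

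So $e_r(z)\mapsto\bE_r$ defines an action of the symmetric Laurent polynomials on configurations. By \eqref{eq:L}, the left side of Theorem \ref{thm:BHMPS} is $\mathcal L(e_\lambda(z)/e_n(z)^\ell)$. These arguments span all symmetric Laurent polynomials, so
\begin{equation}\label{eq:trace}
\mathcal L(F)=\sum_{\mathbf a}t^{|\mathbf a|}\,[\beta(\mathbf a)]\ F\cdot\alpha(\mathbf a).
\end{equation}

For configurations $p\le p'$, the \emph{vertices} of coordinate $i$ are $p_i,p_i+1,\dots,p'_i$, and its \emph{steps} are the open intervals between consecutive vertices. Let $A(p,p')$ count, over all $i<j$, the steps of $i$ that contain a vertex of $j$. Let $A^*(p,p')$ count, over all $i<j$, the steps of $j$ that contain a vertex of $i$.

\begin{lemma}\label{lem:h}
With both sums taken over $\mathbf d\in\mathbb N^n$ with $|\mathbf d|=s$,
\[
h_s(z)\cdot p=\sum_{\mathbf d}q^{A(p,p+\mathbf d)}(p+\mathbf d),\qquad
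h_s(z^{-1})\cdot p=\sum_{\mathbf d}q^{A^*(p-\mathbf d,p)}(p-\mathbf d).
\]
\end{lemma}

\begin{proof}
The $h_s$ are determined by $h_0=1$ and $\sum_r(-1)^rh_{s-r}e_r=0$ for $s>0$. So for the first formula it suffices to fix $p'=p+\mathbf d\ne p$, with $K$ the support of $\mathbf d$, and to show that
\[
\sum_{J\subseteq K}(-1)^{|J|}q^{c(p,J)+A(p+\one_J,\,p')}=0 .
\]
Let $o\in K$ have the least $p_o$. We claim that the exponent is the same for $J\not\ni o$ and for $J\cup\{o\}$. Only pairs involving $o$ need checking.

For $i<o$, every step of $i$ lies above $p_o$. So the pair $(i,o)$ contributes nothing to $c$, and its contribution to $A$ does not depend on whether $p_o$ is a vertex.

For $j>o$, only the step $(p_o,p_o+1)$ is in question. Let $y$ be the point of $\theta_j+\mathbb Z$ in it. For $J\cup\{o\}$, this step contributes to $c$ exactly when $j\notin J$ and $p_j=y$. For $J$, it contributes to $A$ exactly when $p_j+\one_J(j)\le y\le p'_j$. These conditions agree if $j\notin K$, since then $p'_j=p_j$. They also agree if $j\in K$, since then $p_j>p_o$ and so $p_j\ge y$. This proves the claim, and the terms cancel in pairs.

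For the second formula, $e_r(z^{-1})$ acts as $\bE_{n-r}\bE_n^{-1}$. It sends $p$ to $p-\one_J$ for each $|J|=r$, with one factor of $q$ for each pair $i<j$ such that $i\notin J$, $j\in J$ and $p_j-1<p_i<p_j$. This is $\bE_r$ written in the coordinates $(-p_n,\dots,-p_1)$. The argument above used only that the $\theta_i$ are distinct modulo $1$, so it applies in these coordinates as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schroder}]
Expand Proposition \ref{prop:L} using \eqref{eq:trace} and Lemma \ref{lem:h}. Apply $h_{m+k-r}(z)$ first, then $e_r(z)$, and $h_k(z^{-1})$ last. The terms are indexed by $\mathbf a\in\mathbb N^{n-1}$, a set $J$ of size $r$, and configurations
\[
\alpha\le\gamma,\qquad \pi=\gamma+\one_J,\qquad \pi\ge\beta,\qquad \sum_i(\pi_i-\beta_i)=k .
\]
Such a term has weight $t^{|\mathbf a|}q^{A(\alpha,\gamma)+c(\gamma,J)+A^*(\beta,\pi)}$.

Let $P$ be the path whose $i$-th arch is $N(N^*)^{\pi_i-\beta_i}E^{\pi_i-\alpha_i}$, and mark the first East step of arch $i$ for each $i\in J$. In perturbed ranks, the $N$ of this arch ends at $\beta_i$, its top is $\pi_i$, and its last vertex is $\alpha_i$. In unperturbed ranks, the $N$ of arch $i+1$ starts at $a_i+\{im/n\}$. So we get every $P\in\cD_{m,n,k}$ with $r$ marked peaks exactly once, and $\area(P)=|\mathbf a|$.

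The descent of arch $i$ is $\{\alpha_i,\dots,\gamma_i\}$ and its ascent is $\{\beta_i,\dots,\pi_i\}$. Hence $A(\alpha,\gamma)$, $c(\gamma,J)$ and $A^*(\beta,\pi)$ are the three counts in Definition \ref{def:dinv}.
\end{proof}

\begin{histremark}
For $m=n$, Schr\"oder formulas go back to Zabrocki \cite{Zab}, and now follow from the rise Delta theorem \cite{DM,BHMPSb}. Reflecting a rise-decorated path gives a fall-decorated one. Correspondingly, $Z_k^T\cdot1$ is the function $s_{(n-1)^k}^\perp e_{n,m+kn}$ which Iraci, Pagaria and Paolini \cite{IPP} expand using the method of Gillespie, Gorsky and Griffin \cite{GGG}. Lemma \ref{lem:h} does the work of their cancellation argument, and Proposition \ref{prop:L} connects it to $\Theta_{e_k}e_{m,n}$. That connection holds only for hook coefficients, which is why it does not give a statistic for all labelings.
\end{histremark}

\subsection{Some small cases}

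For $(m,n,k)=(1,2,1)$ we have $\Theta_{e_1}e_2=s_{21}+(1+q+t)s_{111}$. The table lists the three paths, with their weights in Theorem \ref{thm:main} and in Theorem \ref{thm:schroder}.
\[
\begin{array}{c|c|ccc}
P& t^{\area}e_P& r=0& r=1& r=2\\ \hline
NNN^*EE& e_3&1&1&0\\
NN^*ENE& e_2e_1&q&q+1&1\\
NN^*NEE& t\,e_3&t&t&0
\end{array}
\]
The second column sums to $s_{21}+(2+t)s_{111}$. The last three sum to $1+q+t$, $2+q+t$ and $1$, which are the scalar products with $e_3$, $e_2h_1$ and $e_1h_2$.

For $(m,n,k)=(4,2,1)$ and $r=0$ there are seven paths.
\[
\begin{array}{c|c@{\qquad\quad}c|c}
NN^*E^3NE^2&q^2& NE^2NN^*E^3&q^3\\
NN^*E^2NE^3&q^2t& NENN^*E^4&qt\\
NN^*ENE^4&qt^2& NNN^*E^5&t^2\\
NN^*NE^5&t^3&&
\end{array}
\]
Their weights sum to $(q^2+qt+t^2)+(q^3+q^2t+qt^2+t^3)$. This agrees with \eqref{eq:hook}, since $e_{4,2}=\nabla^2e_2$ and $\Delta_{h_1}=1+\nabla$ in degree $2$.

\end{document}
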